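\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{assumption}{Standing assumption}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\left\Vert #1\right\Vert}
\newcommand{\tom}{\overset{\mu}{\to}}

\begin{document}

\title[Extension and criticality of nonlinear Dirichlet forms]{An elementary approach to extension and criticality of nonlinear Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

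\begin{abstract}
We give short proofs of the theorems of Schmidt and Zimmermann on the existence of the extended Dirichlet space and on criticality and subcriticality of nonlinear Dirichlet forms. The existence proof works for all nonlinear order preserving forms, and the two characterizations no longer require the weak $\Delta_2$-condition.
\end{abstract}

\maketitle

\section{Introduction}

Whether a classical Dirichlet form is recurrent or transient can be read off from its extended Dirichlet space. In the first case the constant function $1$ lies in this space and has zero energy, and in the second the energy makes it a Hilbert space, see \cite[Sections~1.5 and~1.6]{FOT}. The construction of the space rests on the lower semicontinuity of the energy under almost everywhere convergence.

Nonlinear Dirichlet forms, which go back to B\'enilan and Picard \cite{BP79} and to Cipriani and Grillo \cite{CG03}, replace the quadratic energy by a convex one. Using the Luxemburg seminorm, which Claus \cite{Cla21} brought into the subject, Schmidt and Zimmermann \cite{SZ} carried the classical picture over to these functionals. Their main result has three parts: the existence of the extended Dirichlet space \cite[Theorem~3.5]{SZ} and, under a weak $\Delta_2$-condition, the characterizations of subcriticality and of criticality \cite[Theorems~4.16 and~4.17]{SZ}. Later work such as \cite{BDS,CC26} refers to \cite{SZ} for these topics, and we know of no other proofs in the nonlinear setting.

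Here we prove all three parts (Theorems~\ref{thm:existence}, \ref{thm:subcritical} and~\ref{thm:critical}) and the dichotomy for irreducible forms (Corollary~\ref{cor:dichotomy}) from two observations.

The first is that cutting off at an almost minimizer of an obstacle problem raises the energy by at most $\eps$. A sequence that converges in measure can therefore be made dominated at almost no cost, and the existence of the extended Dirichlet space follows from Lebesgue's theorem. This replaces the argument of \cite{SZ}, which combines the $L^1$-contractivity of the resolvent, convex duality and the Yosida approximation.

The second is that the Hilbert space projections of the constant $1$ onto small Luxemburg balls produce a Hardy weight, and converge to the indicator function of its zero set (Theorem~\ref{thm:decomposition}). This one statement contains the difficult implication of both characterizations. It replaces the perturbed forms of \cite{SZ}, their resolvent identities, the change of reference measure and the compactness argument for weak Hardy inequalities. The theory of generalized semimodulars from \cite[Appendix~A]{SZ} is not needed either.

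The proofs also give more. The extended form exists for every nonlinear order preserving form, a case left open in \cite[Remark~3.7~(c)]{SZ}, and no $\Delta_2$-condition appears. Apart from textbook analysis we quote only the basic properties of the resolvent that are needed to define the Green operator. No result of \cite{SZ} is used. Where a step follows an argument from there, we prove it in full and say so in a remark. We do not treat the weak Poincar\'e inequalities or the potential theory of \cite{SZ}.

Section~\ref{sec:forms} contains the definitions. The extended Dirichlet space is constructed in Section~\ref{sec:extended}, and Section~\ref{sec:criticality} deals with criticality and subcriticality.

\section{Nonlinear Dirichlet forms and the Green operator}\label{sec:forms}

Throughout, $\mu$ is a $\sigma$-finite measure on a measurable space $X$. Functions and sets are measurable, and relations between them are understood up to null sets. The real space $L^2(\mu)$ has inner product $\as{\cdot,\cdot}$ and norm $\av{\cdot}$. We fix a function $\varphi$ with
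$$0<\varphi\leq 1,\qquad \int_X\varphi\,d\mu\leq 1,$$
and put $\nu=\varphi\mu$. On the space $L^0(\mu)$ of all real-valued functions, the metric $d(f,g)=\int_X|f-g|\wedge1\,d\nu$ describes local convergence in measure, written $f_n\tom f$. Such sequences have almost everywhere convergent subsequences, so Fatou's lemma and the dominated convergence theorem apply to them. Convergence in $L^p(w\mu)$, for $w>0$ and $1\leq p<\infty$, implies convergence in $L^0(\mu)$.

\begin{assumption}
The functional $\cE\colon L^2(\mu)\to[0,\infty]$ is convex and lower semicontinuous, with $\cE(0)=0$ and $\cE(-f)=\cE(f)$. We write $D(\cE)=\{\cE<\infty\}$ and set $\cE=\infty$ on $L^0(\mu)\setminus L^2(\mu)$.
\end{assumption}

Our terminology is that of \cite{SZ}. A \emph{normal contraction} is a $1$-Lipschitz map $C\colon\R\to\R$ with $C(0)=0$.

\begin{definition}[Order preserving forms and Dirichlet forms]
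Consider the condition
$$\cE(f+Cg)+\cE(f-Cg)\leq\cE(f+g)+\cE(f-g),\qquad f,g\in L^2(\mu).$$
If it holds for $C=|\cdot|$, then $\cE$ is a \emph{nonlinear order preserving form}. If it holds for every normal contraction $C$, then $\cE$ is a \emph{nonlinear Dirichlet form}.
\end{definition}

We use the condition only through two special cases. Taking $C=|\cdot|$ and the pair $(f+g)/2$, $(f-g)/2$ gives
\begin{equation}\label{eq:lattice}
\cE(f\wedge g)+\cE(f\vee g)\leq\cE(f)+\cE(g).
\end{equation}
Taking $f=0$ gives, for each $C$ that satisfies the condition,
\begin{equation}\label{eq:contraction}
\cE(Cg)\leq\cE(g).
\end{equation}

Let $\cE$ be a nonlinear order preserving form. For $\alpha>0$ and $v\in L^2(\mu)$, the \emph{resolvent} $G_\alpha v=(\alpha+\partial\cE)^{-1}v$ is the unique minimizer of
\begin{equation}\label{eq:resolvent}
L^2(\mu)\ni f\mapsto\cE(f)+\frac\alpha2\av{f}^2-\as{v,f}.
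\end{equation}
The map $G_\alpha$ is continuous, $G_\alpha0=0$, and $v\leq v'$ implies $G_\alpha v\leq G_\alpha v'$, see \cite[Section~IV.1]{Sho97} and \cite[Theorem~3.8]{CG03}. For $v\geq0$ the resolvent identity $G_\alpha v=G_\beta(v+(\beta-\alpha)G_\alpha v)$ then shows that $G_\alpha v$ increases as $\alpha$ decreases. The \emph{Green operator} is defined on functions $g\geq0$ by the increasing limits
$$Gg=\lim_{\alpha\searrow0}\lim_{k\to\infty}G_\alpha v_k,\qquad\text{where } v_k\in L^2(\mu),\ 0\leq v_k\nearrow g.$$
The result does not depend on $(v_k)$. In particular, $0\leq G_\alpha v\leq Gg$ for all $v\in L^2(\mu)$ with $0\leq v\leq g$.

\begin{definition}[Criticality and subcriticality]
The form $\cE$ is \emph{subcritical} if $Gg<\infty$ for some $g\colon X\to(0,\infty)$. It is \emph{critical} if $Gg=\infty$ on $\{g>0\}$ for every integrable $g\geq0$.
\end{definition}

\section{The Luxemburg seminorm and the extended Dirichlet space}\label{sec:extended}

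\subsection{The Luxemburg seminorm}\label{sub:luxemburg}

Let $\cF$ be a convex, even, lower semicontinuous functional on $L^2(\mu)$ or on $L^0(\mu)$, with values in $[0,\infty]$ and $\cF(0)=0$. Put
$$\av{f}_{\cF}=\inf\{\lambda>0\mid\cF(f/\lambda)\leq1\},\qquad M(\cF)=\{f\mid\av{f}_{\cF}<\infty\},$$
where $\inf\emptyset=\infty$. As the Minkowski functional of a symmetric convex set, $\av{\cdot}_{\cF}$ is a seminorm on the \emph{modular space} $M(\cF)$. It is called the \emph{Luxemburg seminorm} and has the following properties.
\begin{enumerate}
\item[(L1)] $\av{f}_{\cF}\leq1+\cF(f)$. Indeed, $\cF(tf)\leq t\cF(f)$ for $0<t\leq1$.
\item[(L2)] $\av{\cdot}_{\cF}$ is lower semicontinuous. Indeed, for $\lambda>0$ the set $\{\av{\cdot}_{\cF}\leq\lambda\}$ is the closed set $\lambda\{\cF\leq1\}$.
\item[(L3)] If no normal contraction increases $\cF$, then none increases $\av{\cdot}_{\cF}$. Indeed, $t\mapsto C(\lambda t)/\lambda$ is a normal contraction whenever $C$ is.
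\end{enumerate}
We write $\av{\cdot}_L$ for the Luxemburg seminorm of $\cE$.

\subsection{The extended Dirichlet space}

The lower semicontinuous envelope of $\cE$ on the metric space $L^0(\mu)$ is
$$\cE_e(f)=\inf\Big\{\liminf_{n\to\infty}\cE(f_n)\ \Big|\ f_n\in L^2(\mu),\ f_n\tom f\Big\}.$$
It is convex and even, and $0\leq\cE_e\leq\cE$. Its Luxemburg seminorm is denoted by $\av{\cdot}_{L_e}$. One says that \emph{the extended form exists} if $\cE_e=\cE$ on $D(\cE)$. For a nonlinear Dirichlet form, $(M(\cE_e),\av{\cdot}_{L_e})$ is then the \emph{extended Dirichlet space}.

\begin{theorem}[Existence of the extended form]\label{thm:existence}
The extended form exists in each of these cases.
\begin{enumerate}[(A)]
\item $(M(\cE),\av{\cdot}_L)$ is a Banach space.
\item $\cE$ is a nonlinear order preserving form, for instance a nonlinear Dirichlet form.
\end{enumerate}
In case (A) we even have $\cE_e=\cE$ on all of $L^0(\mu)$.
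\end{theorem}

\begin{proof}
(B): Let $f\in D(\cE)$, let $f_n\in L^2(\mu)$ with $f_n\tom f$, and let $\eps>0$. Choose $l,u\in D(\cE)$ with $l\leq f\leq u$ and
$$\cE(u)\leq\inf_{h\geq f}\cE(h)+\eps,\qquad\cE(l)\leq\inf_{h\leq f}\cE(h)+\eps.$$
This is possible because both infima lie in $[0,\cE(f)]$. For every $g\in L^2(\mu)$ we have $g\vee u\geq f$ and $g\wedge l\leq f$, hence $\cE(g\vee u)\geq\cE(u)-\eps$ and $\cE(g\wedge l)\geq\cE(l)-\eps$. So \eqref{eq:lattice} gives
$$\cE(g\wedge u)\leq\cE(g)+\eps,\qquad\cE(g\vee l)\leq\cE(g)+\eps.$$
The functions $(f_n\wedge u)\vee l$ lie between $l$ and $u$, so they tend to $f$ in $L^2(\mu)$ by dominated convergence. Therefore
$$\cE(f)\leq\liminf_{n\to\infty}\cE((f_n\wedge u)\vee l)\leq\liminf_{n\to\infty}\cE(f_n)+2\eps.$$
As $\eps$ and $(f_n)$ were arbitrary, $\cE(f)\leq\cE_e(f)$.

(A): If $f_n\to f$ in $M(\cE)$ and $f_n\to g$ in $L^2(\mu)$, then $\av{g-f}_L=0$ by (L2), so $g=f$. By the closed graph theorem the inclusion $M(\cE)\to L^2(\mu)$ is bounded. In view of (L1), each of the closed convex sets $S=\{\cE\leq c\}$, $0\leq c<\infty$, is bounded in $L^2(\mu)$ and thus weakly compact. If $f_n\in S$ and $f_n\tom f$, then a subsequence converges almost everywhere to $f$ and weakly to an element of $S$. The two limits agree by Egorov's theorem. Hence $S$ is closed in $L^0(\mu)$, which means $\cE_e=\cE$.
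\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item For quadratic forms, (B) is due to Silverstein \cite{Sil} in the case of regular Dirichlet forms and to Schmuland \cite{Schmu} in general. The proof for nonlinear Dirichlet forms in \cite{SZ} builds on the simplified one of Schmidt \cite{Sch22}.
\item It is a familiar fact of potential theory that cutting off at an exact solution of an obstacle problem does not raise the energy; a nonlinear version is \cite[Proposition~3.10~(c)]{SZ}. Two-sided cut-offs and dominated convergence appear in \cite[Proposition~3.9~(a)]{SZ}, with the loss of a factor $3$. What we add is the use of almost minimizers, which always exist in $L^2(\mu)$. The resulting proof of (B) needs only \eqref{eq:lattice}, lower semicontinuity and $\cE\geq0$.
\item The proof of (A) is a condensed form of the one in \cite{SZ}. Lower semicontinuity on $L^2(\mu)$ is not repeated in the statement there, but it is assumed when $\av{\cdot}_L$ is introduced and it is used in the proof. It cannot be omitted: on a one-point space, let $\cE$ be $0$ on $(-1,1)$, $1$ at $\pm1$ and $\infty$ elsewhere.
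\end{enumerate}
\end{remark}

If $\cE$ is a nonlinear Dirichlet form, then \eqref{eq:contraction} passes to $\cE_e$, because $f_n\tom f$ implies $Cf_n\tom Cf$. So (L3) applies to both $\av{\cdot}_L$ and $\av{\cdot}_{L_e}$. The next lemma relates the two seminorms.

\begin{lemma}[Approximation]\label{lem:approx}
For $f\in M(\cE_e)$ there are $f_n\in M(\cE)$ with $f_n\tom f$ and $\av{f_n}_L\leq\av{f}_{L_e}+1/n$.
\end{lemma}

\begin{proof}
Let $\lambda=\av{f}_{L_e}+1/n$. Since $\cE_e(f/\lambda')\leq1$ for some $0<\lambda'<\lambda$, convexity gives $\cE_e(f/\lambda)<1$. Thus $f/\lambda$ lies in the $L^0$-closure of $\{\cE\leq1\}$, and we can pick $f_n$ with $\cE(f_n/\lambda)\leq1$ and $d(f_n,f)\leq1/n$.
\end{proof}

\section{Criticality theory}\label{sec:criticality}

From now on $\cE$ is a nonlinear Dirichlet form. We first express finiteness of the Green operator through Hardy weights. We then construct a Hardy weight of maximal support and read off both characterizations from it.

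\subsection{Hardy weights and the Green operator}

We call $w\colon X\to[0,\infty)$ a \emph{Hardy weight} if
$$\int_X|f|w\,d\mu\leq\av{f}_L,\qquad f\in M(\cE).$$
By scaling, it is enough to check that the integral is at most $1$ when $\cE(f)\leq1$. By Lemma~\ref{lem:approx} and Fatou's lemma, every Hardy weight also satisfies
\begin{equation}\label{eq:hardy}
\int_X|f|w\,d\mu\leq\av{f}_{L_e},\qquad f\in M(\cE_e).
\end{equation}

\begin{proposition}\label{prop:green}
\begin{enumerate}[(a)]
\item For every Hardy weight $w$ there is an integrable $g\geq0$ such that $\{g>0\}=\{w>0\}$ and $Gg<\infty$ on this set.
\item For every $g\colon X\to[0,\infty)$ there is a Hardy weight $w$ such that $\{w>0\}=\{g>0\}\cap\{Gg<\infty\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\leq v\in L^2(\mu)$ and $\alpha>0$ write $u=G_\alpha v\geq0$. Since $u$ minimizes \eqref{eq:resolvent},
\begin{equation}\label{eq:min}
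\cE(u)+\as{v,f}\leq\cE(f)+\frac\alpha2\av{f}^2+\as{v,u},\qquad f\in L^2(\mu).
\end{equation}

(a): Put $g=(w/2)\wedge\varphi$ and let $v\leq g$. The Hardy inequality, (L1) and \eqref{eq:min} with $f=0$ give
$$2\as{v,u}\leq\av{u}_L\leq1+\cE(u)\leq1+\as{v,u}.$$
So $\as{v,G_\alpha v}\leq1$. Letting $v\nearrow g$ and then $\alpha\searrow0$ yields $\int_{\{g>0\}}g\,Gg\,d\mu\leq1$.

(b): Put $w=\frac12(g\wedge\varphi)/(1+Gg)$, with $w=0$ where $Gg=\infty$, and let $v\leq2w$. Then $v\leq g$, so $u\leq Gg$ and $\as{v,u}\leq\int_X\varphi\,d\mu\leq1$. If $\cE(f)\leq1$, then $\cE(|f|)\leq1$ by \eqref{eq:contraction}. Inserting $|f|$ into \eqref{eq:min} and letting $\alpha\searrow0$ gives $\as{v,|f|}\leq2$. Now let $v\nearrow2w$.
\end{proof}

\begin{remark}
This is the qualitative content of \cite[Proposition~4.2 and Theorem~4.6]{SZ}, and the proof is a shortened version of theirs. Dividing $g$ by its potential is a device from the quadratic theory \cite[Section~1.5]{FOT}.
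\end{remark}

\subsection{A Hardy weight of maximal support}

\begin{theorem}[Decomposition]\label{thm:decomposition}
There is a Hardy weight $w$ whose zero set $R=\{w=0\}$ satisfies $\av{1_R}_{L_e}=0$.
\end{theorem}

\begin{proof}
For $n\geq1$ the set
$$K_n=\{h\in L^2(\nu)\mid\av{h}_{L_e}\leq2^{-n}\}$$
is convex, contains $0$ and is closed in $L^2(\nu)$ by (L2). Let $e_n$ be its unique point nearest to the constant $1$. By (L3) the function $(e_n\vee0)\wedge1$ lies in $K_n$, and it is at least as close to $1$. Hence $0\leq e_n\leq1$. The variational inequality for the nearest point gives
$$\int_Xh(1-e_n)\,d\nu\leq\int_Xe_n(1-e_n)\,d\nu\leq1,\qquad h\in K_n.$$
If $\cE(f)\leq1$, then $h=2^{-n}|f|$ belongs to $K_n$, because $\cE_e(|f|)\leq\cE(f)$ and $L^2(\mu)\subseteq L^2(\nu)$. So $2^{-n}(1-e_n)\varphi$ is a Hardy weight, and so is the convex combination
$$w=\sum_{n=1}^\infty4^{-n}(1-e_n)\varphi.$$
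On $R=\{w=0\}$ all $e_n$ equal $1$. Outside $R$ they tend to $0$ almost everywhere, since \eqref{eq:hardy} gives $\int_X\sum_ne_nw\,d\mu\leq\sum_n2^{-n}=1$. Thus $e_n\tom1_R$, and (L2) shows $\av{1_R}_{L_e}=0$.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Inserting $1_R$ into \eqref{eq:hardy} shows that every Hardy weight vanishes on $R$. So $R$ is unique up to null sets. By Proposition~\ref{prop:green} it plays the role of the conservative part in the Hopf decomposition.
\item The shape of the series is borrowed from the proof of \cite[Theorem~4.16]{SZ}, where Green potentials of perturbed forms stand in place of the $e_n$. Those potentials have small energy, and the weak $\Delta_2$-condition is used to deduce that their seminorms are small. Our $e_n$ have small seminorm by definition.
\item Obtaining a weight from a convex subset of $L^0$ by duality is the idea behind Yan's theorem \cite{Yan}. Brannath and Schachermayer \cite{BS99} split the underlying space in a similar way for convex sets of nonnegative random variables. We use neither result.
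\end{enumerate}
\end{remark}

\subsection{Subcriticality and criticality}

The next theorem lists all conditions of \cite[Theorem~4.16]{SZ}, including those that it takes over from \cite[Theorems~4.6 and~4.8]{SZ}.

\begin{theorem}[Characterization of subcriticality]\label{thm:subcritical}
For every nonlinear Dirichlet form $\cE$ these statements are equivalent.
\begin{enumerate}[(i)]
\item $\cE$ is subcritical.
\item There is a strictly positive Hardy weight $w$. (It then satisfies \eqref{eq:hardy}.)
\item $\ker\av{\cdot}_{L_e}=\{0\}$.
\item $(M(\cE_e),\av{\cdot}_{L_e})$ is a Banach space.
\item The inclusion of $(M(\cE_e),\av{\cdot}_{L_e})$ into $L^0(\mu)$ is continuous.
\item For some (equivalently, every) choice of an integrable $\varrho\colon X\to(0,\infty)$ and of $1\leq p<\infty$, there is a decreasing $a\colon(0,\infty)\to(0,\infty)$ such that
$$\Big(\int_X|f|^p\varrho\,d\mu\Big)^{1/p}\leq a(r)\av{f}_{L_e}+r\av{f}_\infty$$
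for all $r>0$ and $f\in M(\cE_e)\cap L^\infty(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii): Apply Proposition~\ref{prop:green}.

(iii) $\Rightarrow$ (ii): In Theorem~\ref{thm:decomposition} we must have $1_R=0$, that is, $w>0$.

(ii) $\Rightarrow$ (iv), (v): By \eqref{eq:hardy}, $\av{\cdot}_{L_e}$ is a norm and $M(\cE_e)$ embeds continuously into $L^1(w\mu)$. This gives (v). A Cauchy sequence $(f_n)$ in $M(\cE_e)$ has a limit $f$ in $L^1(w\mu)$, and (L2) shows
$$\av{f-f_n}_{L_e}\leq\liminf_{m\to\infty}\av{f_m-f_n}_{L_e}\to0,\qquad n\to\infty.$$
This gives (iv).

(ii) $\Rightarrow$ (vi) for every $\varrho$ and $p$: By dominated convergence there is a least integer $N=N(r)\geq1$ with $\int_X(\varrho-Nw)_+\,d\mu\leq r^p/2$. The function $a(r)=2N(r)r^{1-p}$ is nonincreasing (add $1/r$ if strict monotonicity is wanted). By homogeneity we may assume $\av{f}_\infty=1$. The left side $t$ of the claimed inequality then satisfies
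$$t^p\leq\int_X|f|\varrho\,d\mu\leq N\int_X|f|w\,d\mu+\frac{r^p}2\leq N\av{f}_{L_e}+\frac{r^p}2.$$
If $t\leq r$, we are done. Otherwise $r^{p-1}t\leq t^p\leq2N\av{f}_{L_e}$, that is, $t\leq a(r)\av{f}_{L_e}$.

(iv), (v) or (vi) $\Rightarrow$ (iii): Let $\av{f}_{L_e}=0$. Under (iv) or (v) it is immediate that $f=0$. If (vi) holds for some $\varrho$ and $p$, apply it to $|f|\wedge1$, whose seminorm vanishes by (L3), and let $r\searrow0$.
\end{proof}

\begin{theorem}[Characterization of criticality]\label{thm:critical}
For every nonlinear Dirichlet form $\cE$ these statements are equivalent.
\begin{enumerate}[(i)]
\item $\cE$ is critical.
\item $1\in M(\cE_e)$ and $\av{1}_{L_e}=0$.
\item There are $f_n\in M(\cE)$ with $0\leq f_n\leq1$, $f_n\tom1$ and $\av{f_n}_L\to0$.
\item The only Hardy weight is $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (iv): Apply Proposition~\ref{prop:green}.

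(iv) $\Rightarrow$ (ii): In Theorem~\ref{thm:decomposition} we must have $w=0$, that is, $R=X$.

(ii) $\Rightarrow$ (iii): Apply Lemma~\ref{lem:approx} to $f=1$ and replace $f_n$ by $(f_n\vee0)\wedge1$, using (L3).

(iii) $\Rightarrow$ (iv): For a Hardy weight $w$, Fatou's lemma gives $\int_Xw\,d\mu\leq\liminf_n\int_Xf_nw\,d\mu\leq\lim_n\av{f_n}_L=0$.
\end{proof}

\begin{remark}
In \cite{SZ} the last two theorems assume the weak $\Delta_2$-condition, which says that $\cE(f_n)\to0$ implies $\cE(2f_n)\to0$. It can fail even on a two-point space. Take $\cE(f)=\psi(f(1)-f(2))$ with $\psi(t)=(|t|-1)_+$. This is a nonlinear Dirichlet form, because $t\mapsto\psi(s+t)+\psi(s-t)$ is even and convex and hence nondecreasing in $|t|$. For $f=(1,0)$ we have $\cE(f)=0$ and $\cE(2f)=1$.
\end{remark}

As in \cite{SZ}, a set $A$ is \emph{invariant} if $\cE(1_Af)\leq\cE(f)$ for all $f\in L^2(\mu)$, and $\cE$ is \emph{irreducible} if only null sets and their complements are invariant.

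\begin{corollary}[Dichotomy]\label{cor:dichotomy}
The set $R$ of Theorem~\ref{thm:decomposition} is invariant. Consequently, an irreducible nonlinear Dirichlet form is critical or subcritical, and not both if $\mu\neq0$.
\end{corollary}

\begin{proof}
Since $\cE_e(m1_R)\leq1$ for all $m>0$, convexity gives $\cE_e(k1_R)=0$ for all $k\geq1$. Choose $h_k\in L^2(\mu)$ with $\cE(h_k)\leq1/k$ and $d(h_k,k1_R)\leq1/k$. Passing to $|h_k|$, we may assume $h_k\geq0$. For $f\in L^2(\mu)$ the functions $(f\wedge h_k)\vee(-h_k)$ are dominated by $|f|$ and tend to $1_Rf$ in $L^0(\mu)$, hence in $L^2(\mu)$. Two applications of \eqref{eq:lattice} bound their energy by $\cE(f)+2/k$. So $\cE(1_Rf)\leq\cE(f)$.

If $R$ is null, then $\cE$ is subcritical by Theorem~\ref{thm:subcritical}~(ii). If $X\setminus R$ is null, then $\cE$ is critical by Theorem~\ref{thm:critical}~(ii). For $\mu\neq0$, Theorem~\ref{thm:subcritical}~(ii) and Theorem~\ref{thm:critical}~(iv) exclude each other.
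\end{proof}

\begin{remark}
Under the weak $\Delta_2$-condition the dichotomy is \cite[Corollary~4.18]{SZ}. The cut-off that proves invariance is adapted from \cite[Theorem~3.15]{SZ}.
\end{remark}

\end{document}
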